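# Closed σC-sets are C-sets: a proof by one series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dijkstra and Lipham proved that every closed σC-set in an almost zero-dimensional space is a C-set. We prove this, in its stronger boundary form, by writing down a continuous function that is infinite on the set and rational elsewhere. We also give short proofs from first principles of the other results announced in their abstract: the corollaries on rim-type, the nowhere density of cohesive almost zero-dimensional subsets of (Cantor set) × ℝ, and the existence of a rim-discrete connected set with an explosion point.

## 1. Known results and what is new

All spaces are separable and metrizable, and $\mathfrak C$ is the middle-third Cantor set.

A *C-set* is an intersection of clopen sets, and a *σC-set* is a countable union of C-sets. A space is

- *almost zero-dimensional* if every point has a neighborhood basis of C-sets;
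- *cohesive* if every point has a neighborhood that contains no nonempty clopen subset of the space;
- *totally disconnected* if every singleton is a C-set;
- *rim-P* if it has a basis of open sets whose boundaries have property P. *Rational* means rim-countable.

A point $v$ of a connected space $Y$ is an *explosion point* if $Y\setminus\{v\}$ is totally disconnected.

The main theorem of Dijkstra and Lipham [DL] is the following. We use the numbering of their arXiv version.

**Theorem 1** ([DL, Theorems 4.2 and 4.3]). *Let $F$ be a closed subset of an almost zero-dimensional space $X$. Suppose that there are C-sets $B_1,B_2,\dots$ in $X$ with*
$$\partial F\subset \bigcup_n B_n\subset F .$$
*Then $F$ is a C-set. In particular, every closed σC-set in $X$ is a C-set.*

Theorem 4.2 of [DL] says that $\overline A$ is a C-set whenever $\partial A\subset B\subset\overline A$ for some σC-set $B$. This follows by taking $F=\overline A$, since $\partial\overline A\subset\partial A$.

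The other two theorems announced in the abstract of [DL] are these.

**Theorem 2** ([DL, Theorem 3.3]). *Every cohesive almost zero-dimensional subspace of $\mathfrak C\times\mathbb R$ is nowhere dense.*

**Theorem 3** ([DL, Section 5]). *There is a rim-discrete connected subset of the Cantor fan whose vertex is an explosion point.*

The statements belong to Dijkstra and Lipham, and their proofs are the simplest previous ones that I know. The later application [L2] quotes Theorem 1 from [DL]. What is new here is the proofs.

**Theorem 1.** The proof in [DL] has two layers. The first is a separation lemma: any two disjoint C-sets are separated by a clopen set. The second fixes a point outside $F$, applies the lemma along an increasing exhaustion of $X\setminus F$, and shows that the intersection of the resulting clopen sets, with the interior of $F$ removed, is still open.

We keep their countable cover of $X\setminus F$ by C-set neighborhoods, but replace both layers by the single formula (1) below. No separation lemma is needed, and no separate construction is made for each point. The required clopen sets are superlevel sets of one function. The original proof is already short, so the gain is mainly in structure: all that remains is to check that an explicit function is continuous.

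Two standard devices lie behind the formula. One is to view a countable intersection of clopen sets as the zero set of a function with countable range (see, for example, [O, Lemma 1.3]). The other is to divide functions with disjoint zero sets, as is usual in rings of continuous functions [GJ]. We prove everything we use.

**Theorem 2.** The proof in [DL] uses the representation by Lelek functions from [DvM], the uniqueness of the Lelek fan, Lavrentiev's theorem, and the Kuratowski–Ulam theorem. Ours chooses three points and uses only the definitions.

**Theorem 3.** We keep the monotone jump functions that Lipham [L1] took from Dębski [D], the choice of one point in each jump [L1], and a transfinite selection [DL]. The proof in [DL] also needs recursive tilings, an upper semicontinuous decomposition, the theorems of Baire and Sierpiński, the perfect set property of analytic sets, and a criterion for connectedness of graphs. One bisection argument, Lemma 5, makes all of these unnecessary.

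## 2. The main theorem

**Proof of Theorem 1.** Every C-set $K$ is the zero set of a continuous function $X\to\mathbb Q\cap[0,1]$. Indeed, by the Lindelöf property $X\setminus K$ is a union of clopen sets $V_1,V_2,\dots$, and we may take $\sup_k \frac1k\mathbf 1_{V_k}$, a uniform limit of locally constant functions.

By almost zero-dimensionality and the Lindelöf property, $X\setminus F$ is covered by the interiors of C-sets $D_1,D_2,\dots$ that miss $F$. Take functions $b_n$ and $d_n$ as above, with zero sets $B_n$ and $D_n$. Define $f:X\to[0,\infty]$ by
$$
f=\infty\ \text{ on }F,\qquad\quad f=\sum_{n=1}^\infty\frac{d_1d_2\cdots d_n}{b_n}\ \text{ on }X\setminus F. \tag{1}
$$

No denominator vanishes on $X\setminus F$, and on $D_m$ all terms with $n\ge m$ are zero. So $f$ is continuous and rational-valued on the open set $X\setminus F$. It is constant on the interior of $F$. If $x\in\partial F$, then $x\in B_n$ for some $n$. The $n$th denominator vanishes at $x$ and the $n$th numerator does not, so $f(y)\to\infty$ as $y\to x$.

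Thus $f$ is continuous and takes no irrational value. Hence each set $\{f>k\sqrt2\}=\{f\ge k\sqrt2\}$, $k=1,2,\dots$, is clopen. The intersection of these sets is $F$. ∎

The results on rim-type follow at once.

**Corollary 4** ([DL, Corollaries 4.4–4.6]). *Let $X$ be almost zero-dimensional.*

1. *If $X$ is rim-σC, rim-σ-compact or rational, then $X$ is zero-dimensional.*
2. *If $X$ is cohesive, then no point has a neighborhood basis of sets whose boundaries are σC-sets, are σ-compact, or are countable.*

*Proof.* Every compact $K\subset X$ is a C-set. Indeed, a point $x\notin K$ lies in a C-set missing $K$. By compactness, finitely many of the clopen sets defining that C-set already have an intersection missing $K$. So σ-compact sets, including countable sets, are σC-sets.

If $\partial N$ is a σC-set, then Theorem 1 applies to $F=X\setminus\operatorname{int}N$, because $\partial F\subset\partial N\subset F$. So $\operatorname{int}N$ is a union of clopen sets. Both assertions follow. ∎

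## 3. Nowhere density

**Proof of Theorem 2.** Suppose that $E\subset\mathfrak C\times\mathbb R$ is cohesive, almost zero-dimensional and somewhere dense. Then there are a nonempty clopen set $W\subset\mathfrak C$ and a nonempty open interval $J$ such that $W\times J\subset\overline E$ and $E\cap(W\times J)$ contains no nonempty clopen subset of $E$. Take nonempty open intervals $J_1<J_2<J_3$ in $J$.

Pick a point of $E\cap(W\times J_1)$, at height $s$ say, and a C-set neighborhood $K_1\subset W\times J_1$ of it in $E$. There is a nonempty clopen $W_1\subset W$ with
$$E\cap(W_1\times\{s\})\subset K_1 .$$
Repeat this in $W_1\times J_3$. We obtain a C-set $K_2\subset W_1\times J_3$ of $E$, a height $t\in J_3$, and a nonempty clopen $W_2\subset W_1$ with
$$E\cap(W_2\times\{t\})\subset K_2 .$$

Now pick $x\in E\cap(W_2\times J_2)$. It lies in neither C-set, so it has a clopen neighborhood $C$ in $E$ that misses $K_1\cup K_2$. Then
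$$C\cap(W_2\times[s,t])=C\cap(W_2\times(s,t))$$
is a clopen subset of $E$ that contains $x$ and lies in $W\times J$. This is a contradiction. ∎

The same proof works with any zero-dimensional space in place of $\mathfrak C$.

## 4. A rim-discrete set with an explosion point

The Cantor fan is the image of $\mathfrak C\times[0,1]$ under $(c,t)\mapsto(ct+\frac12(1-t),\,t)$. This map collapses $\mathfrak C\times\{0\}$ to the vertex $v$ and embeds $S=\mathfrak C\times(0,1)$. We identify $S$ with its image. The sets $\{v\}\cup(\mathfrak C\times(0,\varepsilon))$ form a neighborhood basis at $v$ in $S\cup\{v\}$.

We prove Theorem 3 in the precise form given in [DL]:

> *There is a dense set $T\subset S$, the graph of a function on a subset of $\mathfrak C$, such that $T\cup\{v\}$ is connected and rim-discrete.*

Such a graph is totally disconnected, since it projects injectively into $\mathfrak C$. So $v$ will be an explosion point. Closures and boundaries are taken in $S$ unless stated otherwise.

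### Step 1. The cuts

Let $[l_n,r_n]$, $n\ge0$, list all nondegenerate closed intervals in $(0,1)$ with rational endpoints. Choose pairwise disjoint countable dense sets $Q_n\subset\mathfrak C$ whose points are limits of $\mathfrak C$ from both sides. This is possible because every nonempty open subset of $\mathfrak C$ contains uncountably many such points.

Give the points $q\in Q_n$ positive weights $w(q)$ with total $r_n-l_n$, and for $c\in\mathfrak C$ put
$$
g_n(c)=l_n+\sum_{q\in Q_n,\ q<c}w(q),\qquad h_n(c)=r_n-\sum_{q\in Q_n,\ q>c}w(q).
$$
The difference $h_n(c)-g_n(c)$ is $w(c)$ if $c\in Q_n$, and is $0$ otherwise. Also
$$
h_n(c)\le g_n(c')\quad\text{whenever }c<c'. \tag{2}
$$
Both sums are lower semicontinuous in $c$. Hence
$$
L_n=\{(c,t)\in S:t<g_n(c)\}\quad\text{and}\quad H_n=\{(c,t)\in S:t>h_n(c)\}
$$
are disjoint open sets. Their boundaries lie in the *cut*
$$\Gamma_n=S\setminus(L_n\cup H_n)\subset\mathfrak C\times[l_n,r_n].$$
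Unlike in [L1] and [DL], different cuts are allowed to meet. Put $\Gamma=\bigcup_n\Gamma_n$.

For $q\in Q_n$, choose $t_q\in(g_n(q),h_n(q))$ different from the countably many numbers $g_m(q)=h_m(q)$ with $m\ne n$. Put
$$M_n=\{(q,t_q):q\in Q_n\},\qquad M=\bigcup_n M_n .$$
Then $M\cap\Gamma_n=M_n$.

Each $M_n$ is discrete, since by (2) the open strip $\mathfrak C\times(g_n(q),h_n(q))$ meets $M_n$ only in $(q,t_q)$. The set $M$ is dense in $S$, since a nonempty open box $W\times J$ meets $M_n$ whenever $[l_n,r_n]\subset J$.

### Step 2. Bisection

Call an open set $U\subset S$ *admissible* if $\varnothing\ne U\subset\mathfrak C\times(\varepsilon,1)$ for some $\varepsilon>0$, and $\partial U\cap M=\varnothing$.

**Lemma 5.** *If $U$ is admissible, then $\partial U\setminus\Gamma$ meets $2^{\aleph_0}$ vertical lines.*

*Proof.* Put $V=S\setminus\overline U$. Consider boxes $W\times[a,b]$, where $W\subset\mathfrak C$ is nonempty and clopen and $0<a<b<1$. Call such a box *mixed* if one of $W\times\{a\}$ and $W\times\{b\}$ lies in $U$ and the other lies in $V$.

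Every mixed box meets $\partial U$, because its vertical segments are connected. A mixed box exists: take $W\times\{b\}\subset U$ and $a=\varepsilon/2$.

We claim that, *for each $n$, every mixed box $W\times[a,b]$ contains a mixed box that misses $\Gamma_n$.*

Pick $q\in Q_n\cap W$ and write $t=t_q$. By admissibility, $(q,t)$ lies in $U$ or in $V$. Choose nonempty clopen sets $W^-,W^+\subset W$, strictly to the left and strictly to the right of $q$ respectively. Take them so close to $q$ that $(W^-\cup W^+)\times\{t\}$ lies entirely in $U$ or entirely in $V$. By (2),
$$
W^-\times[t,1)\subset H_n,\qquad W^+\times(0,t]\subset L_n,
$$
so both of these sets miss $\Gamma_n$.

- If $t\le a$, take $W^-\times[a,b]$.
- If $t\ge b$, take $W^+\times[a,b]$.
- If $a<t<b$, then one of $W^-\times[t,b]$ and $W^+\times[a,t]$ is mixed. Take that one.

This proves the claim.

Splitting the base $W$ of a mixed box into two nonempty clopen sets gives two mixed boxes. Alternating this with the claim, we obtain mixed boxes $R_\sigma$, indexed by finite binary strings, such that $R_\sigma$ misses $\Gamma_{|\sigma|}$, and $R_{\sigma0},R_{\sigma1}\subset R_\sigma$ have disjoint bases.

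Along each infinite branch, the nested nonempty compact sets $R_\sigma\cap\partial U$ have a common point. This point lies in $\partial U\setminus\Gamma$. Different branches give points with different first coordinates. ∎

### Step 3. The set $T$

List the admissible sets as $U_\alpha$, $\alpha<\kappa$, where $\kappa\le2^{\aleph_0}$ is a cardinal. By Lemma 5 we can recursively choose points
$$p_\alpha\in\partial U_\alpha\setminus\Gamma$$
whose first coordinates are distinct and lie outside $\bigcup_nQ_n$. Indeed, at each stage fewer than $2^{\aleph_0}$ first coordinates are forbidden. Put
$$T=M\cup\{p_\alpha:\alpha<\kappa\},\qquad Y=T\cup\{v\}.$$
Then $T$ is the graph of a function, $T$ is dense in $S$, and $T\cap\Gamma_n=M_n$ for every $n$.

*$Y$ is connected.* Otherwise $Y$ has a nonempty clopen subset $A$ with $v\notin A$. Since $A$ misses a neighborhood of $v$, we can write $A=U\cap T$ with $U$ open in $S$ and $U\subset\mathfrak C\times(\varepsilon,1)$ for some $\varepsilon>0$. Density of $T$ gives $\overline U=\overline A$. Hence $\overline U\cap T=A\subset U$, that is, $\partial U\cap T=\varnothing$. In particular $U$ is admissible, say $U=U_\alpha$. But then $p_\alpha\in\partial U\cap T$, a contradiction.

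*$Y$ is rim-discrete.* The open sets $\{v\}\cup(T\cap L_n)$ form a neighborhood basis at $v$. The boundary in $Y$ of the $n$th set lies in the discrete set $M_n$.

Now let $(c,t)\in T\cap(W\times J)$, where $W\subset\mathfrak C$ is clopen and $J\subset(0,1)$ is an open interval. Choose $[l_m,r_m]$ and $[l_n,r_n]$ in $J$ with $r_m<t<l_n$. Then
$$T\cap(W\times(0,1))\cap H_m\cap L_n$$
is an open neighborhood of $(c,t)$ contained in $W\times(l_m,r_n)\subset W\times J$. Its boundary in $Y$ lies in $T\cap(\Gamma_m\cup\Gamma_n)=M_m\cup M_n$. This set is discrete, because $M_m$ and $M_n$ are discrete and lie in disjoint closed strips.

This proves Theorem 3. ∎
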